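\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\greedy}{\mathsf{greedy}}

\begin{document}

\title{$O(\log^2k/\log\log k)$-Approximation for Directed Steiner Tree:\\ A Short Proof via Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Directed Steiner Tree (DST) problem asks for the cheapest way to connect a root to $k$ terminals in an $n$-vertex weighted digraph. Grandoni, Laekhanukit and Li [STOC'19] gave a randomized $O(\log^2k/\log\log k)$-approximation algorithm with running time $n^{O(\log^5k)}$. We give a short, self-contained proof of their theorem. Our algorithm is deterministic and takes time $n^{O(\log^3k)}$.

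The proof has two steps. First, a depth-first traversal of an optimal tree needs to remember only $O(\log k)$ vertices at a time. This turns DST, at no loss, into the problem of finding a cheap \emph{walk} through small vertex sets. Second, we find such a walk with a version of the recursive greedy algorithm of Chekuri and P\'al [FOCS'05] that maximizes prize minus cost and therefore needs no budgets. We use no linear programming. Compared with the combinatorial proof of Ghuge and Nagarajan, we also dispense with tree separators, the guessing of budgets, binary search, and the merging of recursion levels.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of the \emph{Directed Steiner Tree} (DST) problem consists of a digraph $G=(V,E)$ on $n$ vertices with nonnegative edge costs, a root $r\in V$, and a set $K\subseteq V\setminus\{r\}$ of $k$ terminals. A solution is an out-arborescence of $G$ that is rooted at $r$ and contains $K$. We write $\opt$ for the least cost of a solution.

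For two decades, the best ratio known in quasi-polynomial time was the $O(\log^3k)$ of Charikar et al.~\cite{CCC99}. Grandoni, Laekhanukit and Li~\cite{GLL19} improved it to $O(\log^2k/\log\log k)$ with a randomized algorithm running in time $n^{O(\log^5k)}$. Building on Halperin and Krauthgamer~\cite{HK03}, they also showed that this ratio is optimal in quasi-polynomial time, assuming the Projection Games Conjecture and $\mathrm{NP}\not\subseteq\bigcap_{0<\epsilon<1}\mathrm{ZPTIME}(2^{n^\epsilon})$. Ghuge and Nagarajan~\cite{GN22} obtained the same ratio with a faster, combinatorial algorithm. Theirs is the simplest previous proof that we know.

Both proofs decompose the optimal tree recursively, and both must then make sure that the pieces they compute fit together. For walks this difficulty does not arise: a walk can be cut anywhere, and two walks fit together as soon as one ends where the other begins. In an undirected graph one passes from a tree to a walk by doubling its edges. In a digraph this fails, since there may be no way to go back up an edge. We show that it can be repaired by letting the walk remember a few vertices.

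\subsection{Our Results and Techniques}

We prove the main theorem of~\cite{GLL19} in the following slightly stronger form. Their hardness result is a separate statement, which we do not revisit.

\begin{theorem}
\label{thm:main}
DST can be approximated within a factor $O(\log^2k/\log\log k)$ by a deterministic algorithm in time $n^{O(\log^3k)}$.
\end{theorem}

The first step is a reduction to walks. Think of pebbles on the vertices of $G$, with one fixed at $r$. We may pay for a path from a pebbled vertex and put a new pebble at its end, and we may remove pebbles for free. Any play that pebbles every terminal at some point pays for a solution. Conversely, we can traverse the optimal tree in depth-first order, leaving a pebble on each vertex that still has an unvisited child. This pays for each edge once. If the largest subtree is always visited last, it uses only $O(\log k)$ pebbles. So DST is a walk problem on $n^{O(\log k)}$ pebble configurations.

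The second step finds a good walk. We guess the configurations that cut it into $b$ equal parts and compute the parts recursively, one after another. Each guess is scored by a prize for every new terminal, minus the cost. With $b\approx\log k$, the recursion has depth $h=O(\log k/\log\log k)$. Raising the prize by one unit per level makes up for the greedy choices, so we lose a factor $h+1$. Repeating until all terminals are covered loses a further factor $O(\log k)$, as for Set Cover.

\subsection{Comparison to Previous Work}

The proof in~\cite{GLL19} splits the optimal tree along balanced separators and groups the levels of this decomposition into ``twigs''. It encodes the result as a Label-Consistent Subtree instance, and then rounds a Sherali--Adams relaxation of that instance.

The proof in~\cite{GN22} is the closest to ours. It extends the recursive greedy algorithm of Chekuri and P\'al~\cite{CP05} from walks to trees, and then applies the Set Cover argument. Each call guesses a balanced separator, a division of the ``responsibilities'' (vertices that the subtree is required to reach), and a division of the budget. A second version of the algorithm uses binary search to avoid a pseudo-polynomial running time. A third merges $\Theta(\log\log k)$ levels of the recursion to obtain the final ratio.

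Our configurations, like responsibility sets, are interfaces of logarithmic size. However, they enter through a single lemma about a traversal, and the recursion never deals with trees. Since a walk can be cut into $b$ equal parts directly, there are no separators and no levels to merge. Since costs are part of the objective, there are no budgets to guess or search for. What we give up is speed and generality: the algorithm of~\cite{GN22} runs in time $n^{O(\log^{1+\epsilon}k)}$ and also handles submodular objectives under a hard budget.

Our contributions are the reduction of Section~\ref{sec:reduction} and the budget-free form of recursive greedy in Section~\ref{sec:algo}. We have not seen either before, but their ingredients are known. The recursion, its multiway splitting, and the pattern of its inductive analysis are due to Chekuri and P\'al~\cite{CP05}. Reweighting a submodular reward against a linear cost appears in~\cite{HFWK19,NET21}, and the case $i=1$ of our Lemma~\ref{lem:greedy} has the same form as the guarantee of Nikolakaki, Ene and Terzi~\cite{NET21}. Feldman and Ruhl~\cite{FR06} used a token game to solve directed Steiner problems exactly when the number of terminals is constant. Ordering subtrees so as to traverse a tree with logarithmic memory is classical in register allocation~\cite{SU70} and in the study of pathwidth~\cite{EST94}. A similar passage from trees to walks underlies a proof of Parikh's theorem~\cite{EGKL11}.

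\subsection{Related Work}

Rothvo{\ss}~\cite{Rot11} and Friggstad et al.~\cite{FKK14} obtained the ratio $O(\log^3k)$ from SDP and LP hierarchies. Guo et al.~\cite{GKL22} combined ideas from~\cite{GLL19,GN22} to handle degree bounds, and Bamas, Li and Rohwedder~\cite{BLR25} developed a general method for rounding over dynamic programs. For walks, Rohwedder and Zenklusen~\cite{RZ26} recently gave a multiway variant of recursive greedy that achieves the ratio $O(n^\epsilon)$ for Submodular Orienteering. Our proof does not rely on any of the results cited in this section.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are to base $2$ unless indicated otherwise. We let $H_u=\sum_{j=1}^u 1/j$, with $H_0=0$. For a vertex $v$ of a rooted tree $T$, we let $T[v]$ be the set consisting of $v$ and its descendants. Running times omit a polynomial factor in the bit length of the costs.

Let $c(u,v)\in[0,\infty]$ be the shortest-path distance from $u$ to $v$ in $G$. We delete all vertices that $r$ cannot reach; if one of them is a terminal, there is no solution. The number $D:=\max_{t\in K}c(r,t)$ satisfies
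\[
D\le\opt\le kD.
\]
If $D=0$, a shortest-path tree to the terminals is optimal, so we assume $D>0$. The \emph{metric closure} of $G$ is the complete digraph on $V$ with costs $c$. The following fact is standard.

\begin{claim}
\label{claim:small}
The metric closure contains an arborescence $T^*$ rooted at $r$ that contains $K$, has at most $2k$ vertices, and costs at most $\opt$.
\end{claim}
\begin{proof}
Start from an optimal solution. While some vertex outside $K\cup\{r\}$ has at most one child, delete it and attach its child, if any, to its parent. By the triangle inequality, the cost does not increase. In the end there are at most $k$ leaves, and hence at most $k-1$ vertices with two or more children. These include all remaining vertices outside $K\cup\{r\}$.
\end{proof}

\paragraph{Configurations, Walks and Tours.} Fix $p:=2+\lfloor\log 2k\rfloor$.

\begin{definition}
A \emph{configuration} is a set $S\subseteq V$ with $r\in S$ and $|S|\le p$. A \emph{walk} of length $m$ from $S_0$ to $S_m$ is any sequence $W=(S_0,\dots,S_m)$ of configurations. It \emph{covers} the vertices of $V(W):=S_0\cup\dots\cup S_m$, and its cost is
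\[
\cost(W):=\sum_{j=1}^m d(S_{j-1},S_j),
\qquad\text{where}\qquad
d(A,B):=\sum_{v\in B}\ \min_{u\in A}c(u,v).
\]
A \emph{tour} is a walk from $\{r\}$ to $\{r\}$.
\end{definition}

There are at most $n^p$ configurations. The value $d(A,B)$ is finite because $r\in A$, and the vertices of $A\cap B$ contribute nothing to it. If one walk ends where another begins, we can concatenate them; their lengths add, and so do their costs.

\section{Reducing Directed Steiner Tree to Covering Tours}
\label{sec:reduction}

We show that finding a cheap solution to DST is the same as finding a cheap tour that covers $K$.

\paragraph{From Directed Steiner Tree to Tour.} This direction is the key observation of the paper.

\begin{lemma}
\label{lem:tree-to-tour}
For every integer $m\ge 2k$, some tour of length $m$ covers $K$ and costs at most $\opt$.
\end{lemma}
\begin{proof}
List the vertices of $T^*$ in depth-first preorder as $v_1=r,v_2,\dots,v_q$, where at every vertex a child with the largest subtree is visited last. Call $v_j$ \emph{open at time $i$} if $j\le i$ and $v_j$ has a child among $v_{i+1},\dots,v_q$. Let
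\[
S_i:=\{r,v_i\}\cup\{u: u\text{ is open at time }i\}.
\]

We first check that $S_i$ is a configuration. Let $u\ne v_i$ be open at time $i$. Then $v_i$ lies between $u$ and one of its children in the preorder. So $v_i\in T^*[u']$ for a child $u'$ of $u$ that is not the last one, and our choice of order gives $|T^*[u']|\le|T^*[u]|/2$. Thus $u$ lies on the path from $r$ to $v_i$, and the subtree size at least halves when this path leaves $u$. The size starts at $q\le 2k$ and never increases along the path. Hence there are at most $\log 2k$ such vertices $u$, and $|S_i|\le p$.

Next we bound the cost. Let $i\ge2$. A vertex other than $v_i$ that is open at time $i$ was also open at time $i-1$, so $S_i\subseteq S_{i-1}\cup\{v_i\}$. The parent of $v_i$ is open at time $i-1$, so it belongs to $S_{i-1}$. Therefore $d(S_{i-1},S_i)$ is at most the cost of the edge of $T^*$ entering $v_i$.

It follows that the walk $(S_1,\dots,S_q)$ costs at most $\opt$. It starts at $\{r\}$, covers $K$, and has length $q-1<m$. Append copies of $\{r\}$, at no cost, until its length is $m$.
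\end{proof}

\paragraph{From Tour to Directed Steiner Tree.} The converse holds for tours of any length.

\begin{lemma}
\label{lem:tour-to-tree}
A tour $W$ that covers $K$ can be converted in polynomial time into a solution to DST of cost at most $\cost(W)$.
\end{lemma}
\begin{proof}
Let $W=(S_0,\dots,S_m)$. For each $j\ge1$ and each $v\in S_j$, buy a shortest path in $G$ from the set $S_{j-1}$ to $v$. The total cost is at most $\cost(W)$. Since $S_0=\{r\}$, induction on $j$ shows that $r$ reaches all of $S_j$ along the edges bought. Output a search tree from $r$ in these edges.
\end{proof}

\paragraph{Wrapping up.} The next section establishes the following theorem.

\begin{theorem}
\label{thm:tour}
Let $b\ge2$ be an integer and let $h:=\lceil\log_b 2k\rceil$. A tour that covers $K$ and costs at most $2(h+1)H_k\cdot\opt$ can be found deterministically in time $n^{O(pbh)}$.
\end{theorem}

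Take $b=\max\{2,\lceil\log k\rceil\}$, so that $p,b=O(\log k)$ and $h=O(\log k/\log\log k)$. Theorem~\ref{thm:tour} and Lemma~\ref{lem:tour-to-tree} then give a solution of cost $O(\log^2k/\log\log k)\cdot\opt$ in time $n^{O(\log^3k)}$. This proves Theorem~\ref{thm:main}.

\section{Approximation Algorithm for Covering Tours}
\label{sec:algo}

Fix $b$ and $h$ as in Theorem~\ref{thm:tour}. The main procedure, Algorithm~\ref{alg:main}, keeps the set $U$ of uncovered terminals and a prize $\lambda>0$ per terminal. It asks Algorithm~\ref{alg:greedy} for a tour, accepts the tour if it is profitable, and doubles the prize otherwise.

\begin{algorithm}[ht]
\caption{Main procedure}
\label{alg:main}
\begin{algorithmic}[1]
\State $U\gets K$, \ $\lambda\gets D/k$
\While{$U\ne\emptyset$}
  \State $W\gets\greedy(\{r\},\{r\},U,\lambda,h)$
  \State \textbf{if} $\cost(W)<(h+1)\lambda\,|U\cap V(W)|$ \textbf{then} accept $W$ and set $U\gets U\setminus V(W)$
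  \State \textbf{else} $\lambda\gets2\lambda$
\EndWhile
\State \Return the concatenation of the accepted tours
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\greedy(A,B,U,\lambda,i)$}
\label{alg:greedy}
\begin{algorithmic}[1]
\State \textbf{if} $i=0$ \textbf{then} \Return the walk $(A,B)$
\For{every sequence of configurations $A=S_0,S_1,\dots,S_b=B$}
  \State $U_1\gets U$
  \For{$j=1,\dots,b$}
    \State $W_j\gets\greedy(S_{j-1},S_j,U_j,\lambda,i-1)$
    \State $U_{j+1}\gets U_j\setminus V(W_j)$
  \EndFor
  \State make the concatenation of $W_1,\dots,W_b$ a candidate
\EndFor
\State \Return a candidate $W$ that maximizes $(i+1)\lambda\,|U\cap V(W)|-\cost(W)$
\end{algorithmic}
\end{algorithm}

By induction, $\greedy(A,B,U,\lambda,i)$ returns a walk of length $b^i$ from $A$ to $B$. The next lemma says that, when paid $i+1$ times the prize, this walk earns as much as any competitor.

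\begin{lemma}
\label{lem:greedy}
Let $W=\greedy(A,B,U,\lambda,i)$, and let $W^*$ be any walk of length $b^i$ from $A$ to $B$. Then
\begin{equation}
\label{eq:greedy}
(i+1)\lambda\,|U\cap V(W)|-\cost(W)\ \ge\ \lambda\,|U\cap V(W^*)|-\cost(W^*).
\end{equation}
\end{lemma}

We first derive the theorem from the lemma.

\subsection{Analysis of the Main Procedure}

\begin{proof}[Proof of Theorem~\ref{thm:tour}]
We claim that Algorithm~\ref{alg:main} maintains the invariant
\begin{equation}
\label{eq:invariant}
\lambda\,|U|\le2\,\opt.
\end{equation}
Initially $\lambda|U|=D\le\opt$, and accepting a tour only shrinks $U$. Suppose a tour $W$ is not accepted, so that the left side of~\eqref{eq:greedy}, with $i=h$, is at most $0$. Since $b^h\ge2k$, Lemma~\ref{lem:tree-to-tour} provides a tour $W^*$ of length $b^h$ that covers $U$ and costs at most $\opt$. Then~\eqref{eq:greedy} gives $\lambda|U|\le\opt$, so~\eqref{eq:invariant} still holds after $\lambda$ is doubled.

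Each accepted tour covers a new terminal, so at most $k$ tours are accepted. The prize starts at $D/k$ and, by~\eqref{eq:invariant}, never exceeds $2kD$, so it is doubled at most $\log(2k^2)$ times. Thus the loop ends after $O(k)$ iterations, with $K$ covered. The recursion in $\greedy$ has depth $h$, and each call makes at most $b\,n^{pb}$ recursive calls. The running time is therefore $n^{O(pbh)}$.

Finally, by~\eqref{eq:invariant}, an accepted tour that reduces $|U|$ from $u$ to $u'$ costs at most
\[
(h+1)\lambda\,(u-u')\ \le\ 2(h+1)\,\opt\cdot\frac{u-u'}{u}\ \le\ 2(h+1)\,\opt\cdot(H_u-H_{u'}).
\]
Over all accepted tours, these bounds telescope to $2(h+1)H_k\cdot\opt$.
\end{proof}

\subsection{Analysis of the Recursion}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
We use induction on $i$. If $i=0$, then $W=W^*=(A,B)$ and~\eqref{eq:greedy} is an equality.

For $i\ge1$, cut $W^*$ into consecutive walks $W_1^*,\dots,W_b^*$ of length $b^{i-1}$. Consider the iteration in which $S_0,\dots,S_b$ are the endpoints of these walks. Let $U_j$ and $W_j$ be the sets and walks computed in that iteration, and let $W'$ be the resulting candidate. For each $j$, the induction hypothesis gives
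\begin{equation}
\label{eq:piece}
i\lambda\,|U_j\cap V(W_j)|-\cost(W_j)\ \ge\ \lambda\,|U_j\cap V(W_j^*)|-\cost(W_j^*).
\end{equation}
The sets $U_j\cap V(W_j)$ partition $U\cap V(W')$. Moreover, a terminal of $U\cap V(W^*)$ that $W'$ does not cover belongs to every $U_j$, and hence to at least one of the sets $U_j\cap V(W_j^*)$. Summing~\eqref{eq:piece} over $j$ therefore yields
\[
i\lambda\,|U\cap V(W')|-\cost(W')\ \ge\ \lambda\bigl(|U\cap V(W^*)|-|U\cap V(W')|\bigr)-\cost(W^*).
\]
Adding $\lambda\,|U\cap V(W')|$ to both sides proves~\eqref{eq:greedy} for $W'$. The returned walk $W$ maximizes the left side of~\eqref{eq:greedy} among the candidates, so it satisfies~\eqref{eq:greedy} too.
\end{proof}

\section{Discussion and Open Problems}
\label{sec:discussion}

For any fixed $\epsilon>0$, taking $b=\max\{2,\lceil\log^\epsilon k\rceil\}$ in Theorem~\ref{thm:tour} keeps the ratio $O(\log^2k/\log\log k)$ and lowers the running time to $n^{O(\log^{2+\epsilon}k)}$. The exponent is still a factor $\log k$ larger than in~\cite{GN22}, because we guess a whole configuration at each cut. It would be interesting to remove this factor without lengthening the proof.

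To our knowledge, it remains open whether DST has a polylogarithmic approximation in polynomial time. Our algorithm is super-polynomial for two separate reasons: the number of configurations and the size of the recursion. A faster algorithm for walks in explicitly given digraphs would address only the second.

\end{document}
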